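\documentclass[a4paper,conference]{IEEEtran}
\usepackage{amsmath,amsfonts,cite}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tc}{T^*_{\mathrm{COMP}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A First Moment Proof of the COMP Rate \\
for Constant Column Weight Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonadaptive group testing in which every item picks the same
number of tests, uniformly at random with replacement. Aldridge, Johnson and
Scarlett showed that, with $K = \Theta(N^\theta)$ defectives among $N$ items,
the COMP algorithm then has maximum rate $(1-\theta)\ln 2$. We give a simpler
proof, which uses no concentration of measure. Achievability is a union
bound, and the converse is Markov's inequality for a coupon collector's
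waiting time. The converse is an explicit finite-size bound in which the
column weight does not appear. We also show that adding a variance calculation
gives the strong converse.
\end{abstract}

\section{Introduction}

In group testing, which goes back to Dorfman \cite{dorfman}, we wish to find
the defective members of a population by testing pools of items. A test
reports only whether its pool contains a defective: it is \emph{positive} if
so, and \emph{negative} if not. We study the nonadaptive problem, in which all
pools are fixed before any outcome is seen.

There are $N$ items and $T$ tests, and the defective set is a uniformly random
set of $K$ items. Until Section~\ref{strongsec} we take $K = \Theta(N^\theta)$
with $\theta \in (0,1)$ fixed, and all limits are as $N \to \infty$. As in
\cite{BJA}, the \emph{rate} is $\log_2 \binom NK / T$, and a rate is
\emph{achievable} if it can be approached with error probability tending
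to $0$.

In the \emph{constant column weight} design of Aldridge, Johnson and Scarlett
\cite{AJS}, each item independently makes $L \geq 1$ uniform selections from
the $T$ tests, with replacement, and joins the tests it selects. (Since
selections may repeat, later papers say `near-constant'.) The main theorem of
\cite{AJS} is that the COMP algorithm has maximum achievable rate
$(1-\theta)\ln 2$ under this design. This exceeds the rate
$(1-\theta)/(\ee \ln 2)$ of COMP under Bernoulli designs \cite{chan,aldridge}.

The purpose of this paper is to give a simpler proof of that theorem
(Theorem~\ref{compthm}). The proofs we know of begin by locating the number $M$
of positive tests. Writing $L = \nu T/K$, one finds the mean of $M$ and proves
concentration about it. One then substitutes $(1 - \ee^{-\nu} \pm \delta)T$ for
$M$ in the conditional success probability, optimises over $\nu$, and sends
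$\delta$ to $0$.

Our proof has none of these estimates for $M$, and needs neither $\nu$ nor
$\delta$. For achievability, we reveal the tests of a single nondefective item
one at a time. For the converse, we ask how many selections the defectives
would need to cover enough tests to hide a nondefective. The mean of this
waiting time is a harmonic sum, and when we apply Markov's inequality the
column weight cancels. Thus one calculation handles every $L$, however it
scales with $N$.

We now describe the closest earlier work, and what we take from it.

The original paper \cite{AJS} obtains concentration from McDiarmid's
inequality, and gives the converse in outline. The journal version \cite{JAS}
follows the same method, and strengthens the result by allowing $\theta = 0$
and showing that the success probability tends to $0$ below the threshold; see
also the survey \cite{survey}. From these papers we keep the coupon collector
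viewpoint and the conditional independence of the nondefective items.

Coja-Oghlan \emph{et al.} \cite{coja} estimate the number of hidden
nondefectives when $L$ has order $\log N$, and treat smaller and larger $L$
separately. Their analysis also uses concentration of the number of positive
tests. So do the recent analyses of COMP by McMorrow and Scarlett
\cite{mcmorrow}, for approximate recovery, and by Tran and Scarlett
\cite{tran}, for the Kautz--Singleton design.

The test outcomes form a Bloom filter storing the defective set, and the errors
of COMP are the false positives of this filter. Bose \emph{et al.} \cite{bose}
point out that the bits of the filter cannot be treated as independent. Goel
and Gupta \cite{goel} show that the usual false positive formula nevertheless
becomes an upper bound after a small change of parameters. Part~1 of our
Lemma~\ref{couplem} is a cruder bound of the same kind, which we prove directly
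by the standard method of deferred decisions. The function $\ln x \ln(1-x)$ is
familiar from the optimisation of Bloom filters \cite{broder}.

Splitting a coupon collector's waiting time into geometric stages is classical
\cite{feller}. We have not seen it used for the converse to COMP, and this use
is the main new step here.

Section~\ref{ccsec} proves two coupon collector bounds, and
Section~\ref{compsec} deduces the theorem. These two sections contain the whole
proof, and rely on no cited result. Section~\ref{strongsec} is a supplement,
which recovers the stronger statement of \cite{JAS}.

\section{Coupon collector results} \label{ccsec}

A collector makes independent uniform selections from $T$ coupons. We write
$W(c)$ for the number of different coupons among the first $c \geq 1$
selections.

\begin{lemma} \label{couplem}
The following hold for all $T$ and $c$.
\begin{enumerate}
\item For $L < T$, the probability that $L$ further selections all give
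coupons already seen in the first $c$ is at most $(1-s)^L$, where
\begin{equation} \label{sdef}
  s = \left(1 - \frac LT\right)\left(1 - \frac{1}{T-L}\right)^{c} .
\end{equation}
\item For every $x \in (0,1)$,
\[ \PP\big(W(c) \leq xT\big) \leq \frac{(\ln 2)^2\, T + 1}{c \ln(1/x)} . \]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For part 1, reveal the $L$ further selections in turn, and with each one reveal
which of the first $c$ selections are equal to it. Suppose $d < L$ different
coupons have been revealed so far. Those of the first $c$ selections that remain
unrevealed are then independent and uniform on the other $T-d$ coupons. So,
given everything revealed, the next further selection differs from all of the
first $c$ with probability at least
\[ \frac{T-d}{T}\left(1 - \frac{1}{T-d}\right)^{c} \geq s . \]
Multiplying over the $L$ steps gives the bound.

For part 2, let $G_j$ be the number of selections needed to go from $j$
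different coupons to $j+1$, which is geometric with mean $T/(T-j)$. Put
$m = \lfloor xT \rfloor$ and $S = G_1 + \dots + G_m$. The $(m+1)$th different
coupon arrives at selection $S+1$, so
\begin{equation} \label{dual}
  W(c) \leq xT \quad \Longleftrightarrow \quad S \geq c .
\end{equation}
Comparing the sum with an integral,
\begin{equation} \label{mean}
  \EE S = \sum_{j=0}^{m-1} \frac{T}{T-j} + \frac{m}{T-m}
  \leq T \ln\frac{1}{1-x} + \frac{x}{1-x} .
\end{equation}
Now $\ln(1/x) \leq (1-x)/x$. Also $\ln x \ln(1-x) \leq (\ln 2)^2$, because the
derivative of the left side,
\[ \frac{\ln(1-x)}{x} - \frac{\ln x}{1-x}
   = \sum_{k \geq 1} \frac{(1-x)^{k-1} - x^{k-1}}{k} , \]
has the sign of $\frac12 - x$. Hence \eqref{mean} gives
\begin{equation} \label{key}
  \ln(1/x) \, \EE S \leq (\ln 2)^2\, T + 1 ,
\end{equation}
and we finish by Markov's inequality, $\PP(S \geq c) \leq \EE S/c$.
\end{IEEEproof}

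\section{COMP} \label{compsec}

The COMP algorithm \cite{chan} outputs the set of items that lie in no negative
test. Call a nondefective item \emph{hidden} if all of its tests are positive.
The output always contains the defective set, so COMP makes an error exactly
when some item is hidden.

\begin{theorem}[Aldridge, Johnson and Scarlett \cite{AJS}] \label{compthm}
Use COMP with a constant column weight design, and let
\[ \Tc = \frac{1}{\ln 2}\, K \log_2 N = \frac{K \ln N}{(\ln 2)^2} . \]
Fix $\epsilon > 0$.
\begin{enumerate}
\item If $T \geq (1+\epsilon)\Tc$ and $L = \lfloor (\ln 2) T/K \rfloor$, then
$\PP(\text{error}) \leq N^{-\epsilon + o(1)}$, which tends to $0$.
\item If $T \leq (1-\epsilon)\Tc$, then
$\PP(\text{error}) \geq (1 - \ee^{-1})\epsilon - o(1)$, uniformly over all
choices of $L$.
\end{enumerate}
In particular, the maximum achievable rate is $(1-\theta)\ln 2$.
\end{theorem}

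The explicit error bounds, and the uniformity in $L$, are by-products of the
proof.

\begin{IEEEproof}
Regard the tests as coupons. The defectives make $c = KL$ selections in all, and
the positive tests are the $M = W(KL)$ coupons they collect. Each nondefective
makes $L$ further selections, and is hidden when all of these have already been
collected.

We take achievability first. Here $T \to \infty$ and $KL/T \to \ln 2$, while
$L/T \leq 1/K \to 0$. So in \eqref{sdef} we have $s \to \ee^{-\ln 2} = \frac12$.
Since $L \geq (1+\epsilon)\log_2 N - 1$, part~1 of Lemma~\ref{couplem} and the
union bound give
\[ \PP(\text{error}) \leq N \left(\tfrac12 + o(1)\right)^L
   \leq N^{-\epsilon + o(1)} . \]

For the converse, write $n = N-K$ and choose $x = n^{-1/L}$. Given the positive
tests, the $n$ nondefectives are hidden independently, each with probability
$(M/T)^L$. When $M > xT$ this exceeds $1/n$, so COMP errs with conditional
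probability at least $1 - (1-1/n)^n \geq 1 - \ee^{-1}$. Part~2 of
Lemma~\ref{couplem} applies with $c \ln(1/x) = K \ln n$, so for every $L$,
\begin{equation} \label{finite}
  \PP(\text{error}) \geq (1 - \ee^{-1})
  \left(1 - \frac{(\ln 2)^2\, T + 1}{K \ln (N-K)}\right) .
\end{equation}
If $T \leq (1-\epsilon)\Tc$, the last factor is at least $\epsilon - o(1)$.

Finally, $(N/K)^K \leq \binom NK \leq (\ee N/K)^K$ shows that
$\log_2 \binom NK / \Tc \to (1-\theta)\ln 2$, which gives the rate.
\end{IEEEproof}

\section{Strong converse and general sparsity} \label{strongsec}

Theorem~\ref{compthm} is now proved. In this section we show that the variance
of the same waiting time gives the sharper form in \cite{JAS}. The argument
covers every $L$ in the converse, and allows $K$ to stay bounded.

\begin{theorem} \label{strongthm}
Use COMP with a constant column weight design, let $K = K(N)$ satisfy
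$1 \leq K \leq N/2$, and fix $\epsilon \in (0,1)$. If $T \leq (1-\epsilon)\Tc$,
the success probability tends to $0$, uniformly in $L$. If
$T \geq (1+\epsilon)\Tc$ and $L = \lfloor (\ln 2)T/K \rfloor$, it tends to $1$.
\end{theorem}

\begin{IEEEproof}
Take $S$ as in the proof of Lemma~\ref{couplem}. The $G_j$ are independent, and
$\Var G_j = \frac{j}{T-j}\, \EE G_j$, so
\begin{equation} \label{var}
  \Var S \leq \frac{x}{1-x}\, \EE S \leq \frac{\EE S}{\ln(1/x)} .
\end{equation}

For the converse, choose $x$ with $x^L = N^{-(1-\epsilon/2)}$. By \eqref{key}
and \eqref{var}, the mean and variance of $S \ln(1/x)$ are both at most
$(1-\epsilon)K \ln N + 1$. So \eqref{dual} and Chebyshev's inequality give
\begin{align*}
  \PP(M \leq xT)
    &= \PP\big(S \ln(1/x) \geq (1 - \epsilon/2) K \ln N\big) \\
    &= O\big(1/(K \ln N)\big) ,
\end{align*}
with a constant depending only on $\epsilon$. When $M > xT$, the conditional
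success probability is at most
$(1 - x^L)^{N/2} \leq \exp(-N^{\epsilon/2}/2)$, which also tends to $0$.

For achievability, fix $x = 2^{-1/(1+\epsilon/2)} > \frac12$. Then
\[ \EE S \geq \int_0^{\lfloor xT \rfloor} \frac{T}{T-u}\, \mathrm{d}u
   = T \ln\frac{1}{1-x} - O(1) . \]
As $KL \leq T \ln 2$, the mean of $S$ exceeds $KL$ by $\Omega(T)$, while
$\Var S = O(T)$ by \eqref{mean} and \eqref{var}. Hence
$\PP(M > xT) = \PP(S < KL) = O(1/T)$ by Chebyshev's inequality. When
$M \leq xT$, the conditional error probability is at most
$N x^L \leq 2 N^{1 - (1+\epsilon)/(1+\epsilon/2)}$, which tends to $0$.
\end{IEEEproof}

\section{Conclusions and future work}

We have derived the maximum rate of COMP under constant column weight designs
from first moments alone. The constant $(\ln 2)^2$ in $\Tc$ arises as the
maximum of $\ln x \ln(1-x)$. Up to sign, the first factor is the exponent, per
selection, of the chance that a nondefective stays inside a fraction $x$ of the
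tests. The second is the number of selections, per test, that the defectives
need to cover that fraction.

We have not treated the algorithm-independent converse of \cite{AJS}. There the
relevant events are that one defective is hidden by the others, and these
events lack the conditional independence used in \eqref{finite}. It would be
interesting to know whether waiting times shorten that proof too.

\end{document}
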